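\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gZ}{g_{\Z}}
\newcommand{\gam}{g_{\mathrm{am}}}
\newcommand{\gtop}{g_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Amenable slice surfaces]{Amenable slice surfaces, algebraic unknotting, and the Golod--Shafarevich inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K40, 20E18, 43A07}
\keywords{Slice genus, amenable group, Blanchfield pairing, Golod--Shafarevich group}

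\begin{document}

\begin{abstract}
The groups for which the disk embedding theorem is known to hold are exactly the amenable ones. We determine how much they can gain over $\Z$ as groups of slice surfaces. If a knot bounds a locally flat surface of genus $g$ in the 4--ball whose complement has amenable fundamental group, then it bounds one of genus at most $g+\sqrt{8g}+11$ whose complement has fundamental group $\Z$. The square root is necessary, already for smooth genus-minimizing surfaces with virtually cyclic group. Thus Feller and Lewark's 3--dimensional characterizations of the $\Z$--slice genus extend to all amenable groups at once, with an error of optimal order, and with no error in the stable limit. The main tool is a Golod--Shafarevich inequality that counts relations one eigenvalue of the meridian at a time.
\end{abstract}

\maketitle

\section{Introduction}

We prove that no amenable group does much better than $\Z$ as the group of a slice surface.

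\begin{thm}\label{thm:main}
Suppose that a knot $K\subset S^3$ has a slice surface of genus $g$ with amenable group. Then $K$ has a slice surface with group $\Z$ and genus at most
\[ g+\sqrt{8g}+11. \]
\end{thm}

A \emph{slice surface} for $K$ is a compact, connected, oriented, locally flat surface $F$, properly embedded in $B^4$, with boundary $K$. Its \emph{group} is $\pi_1(B^4\setminus F)$. We write $\gtop(K)$ for the least genus of a slice surface. The \emph{amenable slice genus} $\gam(K)$ and the \emph{$\Z$--slice genus} $\gZ(K)$ are the least genera of slice surfaces with amenable and infinite cyclic group, respectively. Clearly $\gtop\leq\gam\leq\gZ$, and Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:sandwich}
\gZ(K)-\sqrt{8\gZ(K)}-11\ \leq\ \gam(K)\ \leq\ \gZ(K).
\end{equation}

Our second result shows that the error term has the right order.

\begin{thm}\label{thm:sharp}
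For every $g\geq1$ there is a knot $K$ with $|\sigma(K)|=2g$ that bounds a smooth ribbon surface of genus $g$ whose group has finite abelian commutator subgroup, and that satisfies
\[ \gZ(K)>g+\sqrt g-2. \]
In particular, $\gtop(K)=\gam(K)=g$.
\end{thm}

\subsection{Why amenable groups}
A group is called \emph{good} if Freedman's disk embedding theorem holds for it. The goodness of $\Z$ implies that knots with Alexander polynomial $1$ are topologically slice \cite[11.7B]{FQ}. Feller and Lewark found everything that $\Z$ yields in higher genus: they characterized $\gZ$ by Seifert surfaces, by crossing changes, and by the Blanchfield pairing \cite{FL}; see Theorem~\ref{thm:FL}.

Other good groups can do better. Friedl and Teichner constructed slice disks with group $\Z[\frac12]\rtimes\Z$ for certain knots with $\gZ>0$ \cite{FT}. One might hope that larger good groups lead to substantially better upper bounds for $\gtop$. Krushkal recently proved that all amenable groups are good \cite{Kru}. No other good groups are known, and in view of the announcement \cite{OAI} that non-abelian free groups are not good, he conjectures that there are none. Theorems~\ref{thm:main} and~\ref{thm:sharp} measure what this whole class of groups can achieve. Our proofs use neither \cite{Kru} nor \cite{OAI}.

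Amenable groups have been studied in depth for 2--knots and for aspherical 4--manifolds; see Hillman \cite{Hil} and Davis--Hillman \cite{DH}. In those settings the Euler characteristic typically vanishes, which corresponds to $g=0$. Here $g$ is arbitrary.

\subsection{Three-dimensional consequences}
Theorems~\ref{thm:main} and~\ref{thm:FL} turn a hypothesis on a 4--dimensional fundamental group into crossing changes.

\begin{corollary}
Let $g=\gam(K)$. For some $n\leq g+\sqrt{8g}+11$, there are $n$ positive and $n$ negative crossing changes that transform $K$ into a knot with Alexander polynomial~$1$. Moreover, $\gam(K')\leq n$ for every knot $K'$ whose Blanchfield pairing is isometric to that of $K$.\qed
\end{corollary}

\subsection{Four-dimensional consequences}
Write $nK$ for the connected sum of $n$ copies of $K$. Since $\gZ$ is subadditive, the sequence $\gZ(nK)/n$ converges, and \eqref{eq:sandwich} gives an exact statement.

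\begin{corollary}
For every knot $K$,
\[ \lim_{n\to\infty}\frac{\gam(nK)}{n}=\lim_{n\to\infty}\frac{\gZ(nK)}{n}. \]
In particular, the stable amenable slice genus exists and is determined by the Blanchfield pairing.\qed
\end{corollary}

The existence of the left-hand limit is not evident, because the boundary connected sum of two surfaces with amenable groups usually has non-amenable group.

We prove Theorem~\ref{thm:main} in the following more general form.

\begin{thm}\label{thm:general}
Let $V$ be a compact connected oriented topological 4--manifold with $\partial V=S^3$, $H_1(V;\Z)=0$, $\sigma(V)=0$ and $b_2(V)=2c$. Suppose $K$ bounds a null-homologous, compact, connected, oriented, locally flat surface $F\subset V$ of genus $h$ such that $\pi_1(V\setminus F)$ is amenable. Then $\gZ(K)\leq g+\sqrt{8g}+11$ for $g=h+c$.
\end{thm}

For instance, a null-homologous disk with amenable group in $B^4\#(S^2\times S^2)^{\#c}$ forces $\gtop(K)\leq c+\sqrt{8c}+11$. So for amenable groups the stabilizing number of Conway and Nagel \cite{CN} controls the slice genus, up to a square root. For the group $\Z$ this holds with no error \cite{FL}.

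\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
Let $M_K$ be the zero-framed surgery on $K$, and let $\Lambda=\Z[t^{\pm1}]$. A \emph{filling of genus $g$} is a compact connected oriented topological 4--manifold $W$ with $\partial W=M_K$, such that $H_1(M_K;\Z)\to H_1(W;\Z)$ is an isomorphism, $\sigma(W)=0$, and $b_2(W)=2g$. The proof has three steps, which are carried out in Sections~\ref{sec:4D} and~\ref{sec:GS}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Lemma~\ref{lem:filling}, the surface gives a filling $W$ of genus $g$ with amenable fundamental group. By Theorem~\ref{thm:generators}, the Alexander module $H_1(W;\Lambda)$ is generated by $\nu\leq\sqrt{8g}+11$ elements. By Proposition~\ref{prop:reduce}, $\gZ(K)\leq g+\nu$.
\end{proof}

The second step is the essential one. Suppose the Alexander module needs $b$ generators at some maximal ideal of $\Lambda$. Then a $k$--fold cyclic covering of $W$ has mod $p$ first Betti number at least $b$, for suitable $k$ and $p$. One would like to apply the Golod--Shafarevich inequality \cite{GoS} to this covering, as Lubotzky did for 3--manifolds \cite{Lub}. But its Euler characteristic is $2gk$, so this only gives $b=O(\sqrt{gk})$, and $k$ is not bounded in terms of $g$.

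We remove $k$ by using the deck transformation. Each of its eigenvalues occurs at most $2g+2b$ times in the second homology, by an Euler characteristic count in the spirit of Hausmann and Weinberger \cite{HW}. On the other hand, a relation of degree $j$ among generators with eigenvalue $\lambda$ has eigenvalue $\lambda^j$. So only a few relations are of low degree in these generators. The idea that an automorphism pushes relations into higher degree comes from the work of Koch and Venkov on class field towers \cite{KV}, where the automorphism is an involution.

\subsection{The double branched covering}
For the knots in Theorem~\ref{thm:sharp}, the gap is seen in the four-fold branched covering. The double branched covering $\Sigma_2(K)$ cannot exhibit a gap of that size. The familiar bound $\dim H_1(\Sigma_2(K);\F_p)\leq2\gZ(K)$ holds for amenable groups with only a cube root error.

\begin{prop}\label{prop:double}
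Let $p$ be an odd prime and $g=\gam(K)$. Then
\[ \dim H_1(\Sigma_2(K);\F_p)\leq 2g+8g^{1/3}+12. \]
\end{prop}

For example, the knot $K=9_{46}$ is ribbon, has genus one, and $H_1(\Sigma_2(K);\Z)\cong(\Z/3)^2$. So $\gtop(nK)=0$, whereas $n-4n^{1/3}-6\leq\gam(nK)\leq n$.

\subsection{What is not proved}
As this example shows, our results do not determine $\gtop$. They concern the group of the entire surface complement. They place no limit on constructions such as \cite{CFT}, which apply the disk embedding theorem in a part of a complement with large group. They cover all good groups only if Krushkal's conjecture holds. Finally, the best constant in front of $\sqrt g$ lies between $1$ and $\sqrt8$, and we do not determine it.

\subsection{Structure of the paper}
Section~\ref{sec:prel} states the results we quote. Sections~\ref{sec:4D} and~\ref{sec:GS} supply the three steps in the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:3D}, which does not depend on the two sections before it. Proposition~\ref{prop:double} is proved in Section~\ref{sec:double}.

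\section{Preliminaries}\label{sec:prel}

For normal bundles, twisted homology and duality in topological 4--manifolds, we refer to \cite{FQ,FNOP}. Eigenvalues of an endomorphism of an $\F_p$--vector space are always taken in the algebraic closure $\K$ of $\F_p$.

\subsection{Generators of Alexander modules}
Let $W$ be a filling and $A=H_1(W;\Lambda)$ the first homology of its infinite cyclic covering. This $\Lambda$--module is finitely generated, and $(t-1)A=A$ because $H_1(W;\Z)\cong\Z$. Hence $A$ is annihilated by a polynomial with value $1$ at $t=1$.

For a prime $p$ and $\mu\in\K^\times$, let $\K_\mu$ be $\K$ with $t$ acting as $\mu$. Every maximal ideal $\mathfrak m\subset\Lambda$ has a finite residue field, so we may set
\[ b(W)=\max_{\mathfrak m}\ \dim_{\Lambda/\mathfrak m}A/\mathfrak mA=\max_{p,\mu}\ \dim_\K A\otimes_\Lambda\K_\mu . \]
Forster's theorem \cite{For} says the following. A finitely generated module over a Noetherian ring of Krull dimension $d$, which is generated by $b$ elements locally at each maximal ideal, is generated by $b+d$ elements. The quotient of $\Lambda$ by the annihilator of $A$ has dimension at most one. With Nakayama's lemma we obtain:

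\begin{lemma}\label{lem:forster}
The module $H_1(W;\Lambda)$ is generated by $b(W)+1$ elements.\qed
\end{lemma}

\subsection{The Blanchfield pairing}
A Hermitian $n\times n$ matrix $B(t)$ over $\Lambda$ with non-zero determinant \emph{presents} the Blanchfield pairing of $K$ if that pairing is isometric to $(x,y)\mapsto\overline x^{\top}B(t)^{-1}y\in\Q(t)/\Lambda$ on $\Lambda^n/B(t)\Lambda^n$.

\begin{thm}[{Feller--Lewark \cite[Theorem~1.1]{FL}}]\label{thm:FL}
For a knot $K$ and $n\geq0$, each of the following conditions is equivalent to $\gZ(K)\leq n$.
\begin{enumerate}[label=(\roman*)]
\item $K$ and some knot with Alexander polynomial $1$ cobound a connected oriented surface of genus $n$ in $S^3$.
\item Some $n$ positive and $n$ negative crossing changes transform $K$ into a knot with Alexander polynomial $1$.
\item Some Hermitian $2n\times2n$ matrix $B(t)$ with $\sigma(B(1))=0$ presents the Blanchfield pairing of $K$.
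\end{enumerate}
\end{thm}

\begin{thm}[{Borodzik--Friedl \cite[Theorem~2.6]{BF}}]\label{thm:BF}
Let $W$ be a filling with $\pi_1(W)\cong\Z$. Then $H_2(W;\Lambda)$ is free of rank $b_2(W)$. Its intersection form has a matrix $B(t)$ that presents the Blanchfield pairing of $K$, and such that $B(1)$ is a matrix of the ordinary intersection form of $W$.
\end{thm}

\subsection{Golod--Shafarevich groups}
Let $\cF$ be the free pro-$p$ group on a finite set $X$. The Magnus map $x\mapsto1+u_x$ embeds $\cF$ into the ring of power series over $\F_p$ in non-commuting variables $u_x$. Choose \emph{weights} $w(x)\in(0,1)$ for $x\in X$, and give the monomial $u_{x_1}\cdots u_{x_j}$ the weight $w(x_1)\cdots w(x_j)$. For $f\in\cF$, let $w(f)$ be the largest weight of a monomial that occurs in $f-1$, with $w(1)=0$. A pro-$p$ group is a \emph{generalized Golod--Shafarevich group} if it has a presentation $\langle X\mid\mathcal R\rangle$ and weights such that
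\begin{equation}\label{eq:GGS}
1-\sum_{x\in X}w(x)+\sum_{\rho\in\mathcal R}w(\rho)<0.
\end{equation}

\begin{thm}[Ershov \cite{Er1}]\label{thm:ershov}
If the pro-$p$ completion of a finitely generated group $G$ is a generalized Golod--Shafarevich group, then $G$ has an infinite quotient with Kazhdan's property (T). In particular, $G$ is not amenable.
\end{thm}

Theorem~1.1 of \cite{Er1} is phrased for equal weights, but it is proved in the form above; see \cite[Sections~1.3 and~2.2]{Er1} and the survey \cite{Er2}. We will also use that subgroups and quotients of amenable groups are amenable.

\section{The four-dimensional part of the proof}\label{sec:4D}

For a filling $W$ we have $H_1(W,\partial W;\Z)=0$. Hence $H_3(W)=0$ with coefficients in any field, and $\chi(W)=b_2(W)$.

\subsection{From surfaces to fillings}
The following construction is standard; compare \cite[Section~3]{FL}, \cite{CN} and \cite{Pow}.

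\begin{lemma}\label{lem:filling}
Let $F\subset V$ be as in Theorem~\ref{thm:general}. There is a filling $W$ of genus $h+c$ such that $\pi_1(W)$ is a quotient of $\pi_1(V\setminus F)$.
\end{lemma}

\begin{proof}
Let $W'$ be the exterior of $F$. Since $F$ is null-homologous and $H_1(V;\Z)=0$, the group $H_1(W';\Z)$ is infinite cyclic and generated by a meridian. Trivialize the normal circle bundle of $F$ as $F\times S^1$ in such a way that $H_1(F\times\{1\};\Z)\to H_1(W';\Z)$ is zero. Then $\partial F\times\{1\}$ is the zero-framed longitude of $K$.

Identify $F$ with the complement of a disk in the boundary of a handlebody $\mathcal H$, and set $W=W'\cup_{F\times S^1}(\mathcal H\times S^1)$. Then $\partial W=M_K$. The map $\pi_1(F\times S^1)\to\pi_1(\mathcal H\times S^1)$ is onto and its kernel lies in $\pi_1(F\times\{1\})$. So $\pi_1(W)$ is the quotient of $\pi_1(W')$ by some null-homologous loops. In particular, $H_1(M_K;\Z)\to H_1(W;\Z)$ is an isomorphism, and
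\[ b_2(W)=\chi(W)=\chi(V)-\chi(F)=2c+2h. \]

Both $V$ and $W$ arise from $W'$ by gluing a piece with zero intersection form along $F\times S^1$. The first homology of the torus $\partial F\times S^1$ has the same kernel in $F\times S^1$ as in the exterior of $K$. So the correction term in Wall's non-additivity theorem vanishes for both gluings (see \cite[Section~3]{FL}), and $\sigma(W)=\sigma(W')=\sigma(V)=0$.
\end{proof}

\subsection{From fillings to $\Z$--slice surfaces}
The next proposition makes no assumption on the fundamental group. The second half of its proof is an algebraic version of the plus construction of \cite[Section~11.1]{FQ}.

\begin{prop}\label{prop:reduce}
Let $W$ be a filling of genus $g$ such that $H_1(W;\Lambda)$ is generated by $\nu$ elements. Then $\gZ(K)\leq g+\nu$.
\end{prop}

\begin{proof}
Surgery on a null-homologous circle in the interior of a filling preserves the first homology and the signature, and raises the Euler characteristic by two. So it gives a filling of genus one higher, in which the class of the circle has been killed. Performing surgery on $\nu$ circles that represent generators of $H_1(W;\Lambda)$, we obtain a filling $W_1$ of genus $g+\nu$ with $H_1(W_1;\Lambda)=0$.

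The commutator subgroup of $\pi_1(W_1)$ is the normal closure of finitely many elements. Represent them by $s$ disjoint circles. Let $W_0$ be the exterior of these circles and $W_2$ the result of surgery on them. Then $W_2$ is a filling of genus $g+\nu+s$ with $\pi_1(W_2)\cong\Z$. Since $\pi_1(W_0)\cong\pi_1(W_1)$, there is an exact sequence
\[ H_2(W_2;\Lambda)\longrightarrow H_2(W_2,W_0;\Lambda)\cong\Lambda^s\longrightarrow H_1(W_0;\Lambda)=0. \]
The first map records the twisted intersection numbers with the belt spheres $S_1,\dots,S_s$ of the surgeries. So there are classes $T_1,\dots,T_s$ with $S_i\cdot T_j=\delta_{ij}$. The belt spheres are disjoint and have trivial normal bundles. Hence the $S_i$ and $T_j$ have a Gram matrix of the form
\[ U(t)=\begin{pmatrix}0&I\\ I&*\end{pmatrix}. \]

This matrix is invertible over $\Lambda$, so the $S_i$ and $T_j$ are a basis of an orthogonal summand of $H_2(W_2;\Lambda)$. By Theorem~\ref{thm:BF}, the complementary summand is projective of rank $2(g+\nu)$, and thus free \cite{Swa}. Let $B(t)$ be a matrix of the form on it. Again by Theorem~\ref{thm:BF}, $B(t)\oplus U(t)$ presents the Blanchfield pairing and $\sigma(B(1))+\sigma(U(1))=0$. Since $U(t)$ is invertible and $\sigma(U(1))=0$, the matrix $B(t)$ satisfies Theorem~\ref{thm:FL}(iii) with $n=g+\nu$.
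\end{proof}

\subsection{Homology of cyclic coverings}

\begin{lemma}\label{lem:betti}
Let $W$ be a filling of genus $g$, let $p$ be a prime, and let $W_k$ be the $k$--fold cyclic covering of $W$, where $p\nmid k$. For $\mu\in\K$ with $\mu^k=1$, let $h_i(\mu)$ be the multiplicity of $\mu$ as an eigenvalue of $t$ on $H_i(W_k;\F_p)$. Then
\begin{enumerate}[label=(\roman*)]
\item $h_1(\mu)=\dim_\K H_1(W;\Lambda)\otimes_\Lambda\K_\mu$ if $\mu\neq1$;
\item $h_2(\mu)\leq2g+2b(W)$ for all $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p\nmid k$, the module $\K[t]/(t^k-1)$ is the direct sum of the $\K_\mu$ with $\mu^k=1$. So $h_i(\mu)=\dim_\K H_i(W;\K_\mu)$. In particular $h_4(\mu)=0$, and the alternating sum of the $h_i(\mu)$ equals $\chi(W)=2g$. For $\mu=1$ we have $h_0=h_1=1$ and $h_3=0$, whence $h_2(1)=2g$.

Let $\mu\neq1$. All Tor groups of $H_0(W;\Lambda)=\Lambda/(t-1)$ with $\K_\mu$ vanish. So $h_0(\mu)=0$, and the universal coefficient spectral sequence gives (i). Likewise $H_0(M_K;\K_{\mu^{-1}})=0$. By duality and the exact sequence of the pair,
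\[ h_3(\mu)=\dim_\K H_1(W,M_K;\K_{\mu^{-1}})\leq h_1(\mu^{-1}). \]
Therefore $h_2(\mu)=2g+h_1(\mu)+h_3(\mu)\leq2g+2b(W)$.
\end{proof}

\section{The group-theoretic part of the proof}\label{sec:GS}

\subsection{Counting relations by eigenvalue}
Let $G$ be a finitely presented group, and let $G_0$ be a normal subgroup such that $C=G/G_0$ is cyclic of finite order prime to $p$. A fixed generator $t$ of $C$ acts by conjugation on $H_*(G_0;\F_p)$. Let $H'$ be an invariant subspace of $H=H_1(G_0;\F_p)$. For $\mu\in\K^\times$, let $j(\mu)$ be the least $j\geq2$ such that $\mu$ is a product of $j$ eigenvalues of $t$ on $H'$, repetitions allowed. If there is no such $j$, set $j(\mu)=\infty$ and $y^{j(\mu)}=0$.

\begin{prop}\label{prop:GS}
Let $\mu_1,\dots,\mu_s$ be the eigenvalues of $t$ on $H_2(G_0;\F_p)$, listed with multiplicity. If there is a $y\in(0,1)$ with
\[ 1-y\dim H'+\sum_{i=1}^s y^{j(\mu_i)}<0, \]
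then the pro-$p$ completion of $G_0$ is a generalized Golod--Shafarevich group. In particular, $G$ is not amenable.
\end{prop}

\begin{proof}
Let $P$ be the pro-$p$ completion of $G_0$. Its Frattini quotient $P/\Phi(P)$ is $H$.

\emph{Step I: an equivariant presentation.}
Choose an invariant complement $H''$ of $H'$ in $H$. Let $\cF'$ and $\cF''$ be free pro-$p$ groups, on finite sets $X'$ and $X''$, with Frattini quotients $H'$ and $H''$. The map $\Aut(\cF')\to\mathrm{GL}(H')$ is onto and its kernel is a pro-$p$ group \cite[Chapter~5]{DDMS}. By the Schur--Zassenhaus theorem, the action of $C$ on $H'$ lifts to $\cF'$. The same holds for $\cF''$. So $C$ acts on the free pro-$p$ group $\cF$ on $X'\sqcup X''$, and the retraction
\[ q\colon\cF\to\cF' \]
that kills $X''$ is equivariant.

Complete $G$ with respect to its normal subgroups that lie in $G_0$ with index a power of $p$. This gives an extension $1\to P\to E\to C\to1$ with $E/\Phi(P)\cong H\rtimes C$. The profinite group $\cF\rtimes C$ has $p$--cohomological dimension at most one. Hence its projection onto $H\rtimes C$ lifts to a homomorphism $\cF\rtimes C\to E$, by \cite[I.3.4, Proposition~16]{Ser}. The lift restricts to a map $\cF\to P$ that is an isomorphism on Frattini quotients. This map is therefore onto, and its kernel $N$ is $C$--invariant and contained in $\Phi(\cF)$.

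Let $R$ be the quotient of $N$ by the closure of $N^p[N,\cF]$. Any lift of a basis of $R$ is a set of defining relators for $P$, and the dual of $R$ is naturally isomorphic to $H^2(P;\F_p)$ \cite[I.4.3]{Ser}. The map $H^2(P;\F_p)\to H^2(G_0;\F_p)$ is injective. Indeed, if a central extension of $P$ by $\Z/p$ splits over $G_0$, then the splitting extends to the completion $P$. Both maps are $C$--equivariant, since inner automorphisms act trivially on cohomology. So $R$ is a quotient of the $C$--module $H_2(G_0;\F_p)$.

\emph{Step II: the choice of relators.}
Let $I$ be the augmentation ideal of the power series ring $\F_p[[\cF']]$, and let $D_j=\{f\in\cF'\mid f-1\in I^j\}$. Then $D_2=\Phi(\cF')$, and $f\mapsto f-1$ embeds $D_j/D_{j+1}$ equivariantly into $I^j/I^{j+1}\cong(H')^{\otimes j}$. Set $N_j=N\cap q^{-1}(D_j)$, and let $R_j$ be the image of $N_j$ in $R$. We get a filtration
\[ R=R_2\supseteq R_3\supseteq\cdots \]
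by invariant subspaces. The module $R_j/R_{j+1}$ is a quotient of $N_j/N_{j+1}$, and hence a subquotient of $(H')^{\otimes j}$. So each eigenvalue $\mu$ of $t$ on it satisfies $j(\mu)\leq j$. Together with Step~I, this gives
\begin{equation}\label{eq:count}
\sum_{j\geq2}y^j\dim(R_j/R_{j+1})\leq\sum_{i=1}^s y^{j(\mu_i)}.
\end{equation}
Fix a large integer $J$. For $2\leq j<J$, lift a basis of $R_j/R_{j+1}$ to $N_j$, and lift a basis of $R_J$ to $N_J$. These lifts form a set $\mathcal R$ of at most $s$ defining relators for $P$.

\emph{Step III: the weights.}
Give the elements of $X'$ the weight $y$, and those of $X''$ a small weight $\varepsilon>0$. Let $\rho\in N_j$. The monomials of $\rho-1$ that involve only $X'$ are those of $q(\rho)-1$, so they have degree at least $j$. All other monomials have weight at most $\varepsilon$. Thus $w(\rho)\leq y^j+\varepsilon$. By \eqref{eq:count}, the left-hand side of \eqref{eq:GGS} is at most
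\[ 1-y\dim H'+\sum_{i=1}^s y^{j(\mu_i)}+s(y^J+\varepsilon). \]
This is negative for large $J$ and small $\varepsilon$. By Theorem~\ref{thm:ershov}, $G_0$ is not amenable, so neither is $G$.
\end{proof}

\subsection{Amenable fillings have small Alexander modules}

\begin{thm}\label{thm:generators}
Let $W$ be a filling of genus $g$ with amenable fundamental group. Then $H_1(W;\Lambda)$ is generated by at most $\sqrt{8g}+11$ elements.
\end{thm}

\begin{proof}
Write $A=H_1(W;\Lambda)$, $b=b(W)$ and $r=2g+2b$. By Lemma~\ref{lem:forster}, it is enough to show that $b\leq\sqrt{8g}+10$. We may assume $b\geq2$.

Choose a prime $p$ and $\lambda\in\K^\times$ with $\dim_\K A\otimes_\Lambda\K_\lambda=b$. Then $\lambda\neq1$, since $(t-1)A=A$. Let $k$ be the multiplicative order of $\lambda$, which is prime to $p$. Let $f$ be the minimal polynomial of $\lambda$ over $\F_p$ and $e$ its degree. We apply Proposition~\ref{prop:GS} to
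\[ G=\pi_1(W),\qquad G_0=\pi_1(W_k),\qquad H'=\ker f(t)\subseteq H_1(W_k;\F_p). \]

The eigenvalues of $t$ on $H'$ are the $e$ roots of $f$. By Lemma~\ref{lem:betti}(i), each has multiplicity $b$, so $\dim H'=be$. At most $e^j$ different elements $\mu$ of $\K^\times$ have $j(\mu)=j$. The module $H_2(G_0;\F_p)$ is a quotient of $H_2(W_k;\F_p)$, so by Lemma~\ref{lem:betti}(ii) each $\mu$ has multiplicity at most $r$ in it. Take $y=z/e$ with $z\in(0,1)$. As $G$ is amenable, Proposition~\ref{prop:GS} implies
\[ 0\leq1-bey+\sum_{j\geq2}re^jy^j=1-bz+\frac{rz^2}{1-z}=\frac{1-(b+1)z+(b+r)z^2}{1-z}. \]
Note that $p$, $k$ and $e$ have dropped out. For $z=\frac{b+1}{2(b+r)}$, which lies in $(0,1)$, the inequality reads $(b+1)^2\leq4(b+r)=8g+12b$. Equivalently, $(b-5)^2\leq8g+24$. Hence $b\leq5+\sqrt{8g+24}\leq\sqrt{8g}+10$.
\end{proof}

\section{The three-dimensional construction (proof of Theorem~\ref{thm:sharp})}\label{sec:3D}

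Fix $g\geq1$. Let $m$ be the largest integer with $m(m+1)/2\leq2g$, and set $n=m+2g$. We build a ribbon surface with $m+1$ disks and $n$ bands whose group is
\[ \Gamma=(\Z/5)^m\rtimes\Z, \]
where the generator of $\Z$ acts as multiplication by $2$. We then twist the bands. This leaves the group alone, but lets us enlarge first the Alexander module and then the signature of the boundary knot.

\subsection{The group}
Take generators $x_0,\dots,x_m$, and write $a_i=x_ix_0^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. Impose the $m$ relations
\begin{equation}\label{eq:tree}
x_i=a_i^{-1}x_0a_i\qquad(1\leq i\leq m),
\end{equation}
and $2g$ relations
\begin{equation}\label{eq:loop}
x_0=wx_0w^{-1}.
\end{equation}
Here $w$ runs through the words $a_i^5$ for $1\leq i\leq m$, the words $[a_i,a_j]$ for $1\leq i<j\leq m$, and $2g-m(m+1)/2$ copies of the empty word.

\begin{lemma}\label{lem:group}
This is a presentation of $\Gamma$.
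\end{lemma}

\begin{proof}
Relation \eqref{eq:tree} says $x_0a_ix_0^{-1}=a_i^2$. Given this, $x_0$ commutes with $a_i^5$ exactly if $a_i^5=1$. All the relations hold in $\Gamma$, so it remains to deduce that $a=a_i$ and $b=a_j$ commute for $i<j$. With $u_k=b^k(ba)b^{-k}$, we have
\[ [a,b]=u_{-1}u_0^{-1},\qquad[a^2,b^2]=u_{-1}u_{-2}u_0^{-1}u_1^{-1},\qquad[a^{-1},b^{-1}]=u_0^{-1}u_{-1}. \]
The second and third element are the conjugates of the first by $x_0$ and $x_0^2$. So all three are equal, by \eqref{eq:loop}. Comparing the first with the third shows that $u_{-1}$ commutes with $u_0$, and hence $u_0$ with $u_1$. Comparing the first with the second now gives $u_{-2}=u_0^{-1}u_1u_0=u_1$. So $b^3$ commutes with $ba$. Since $b=(b^3)^2$, it follows that $b$ commutes with $a$.
\end{proof}

\subsection{The surface}
We use the usual ribbon surface of a Wirtinger presentation; see \cite{Sim} and \cite[Section~6.2]{GS}. Let $U$ be an oriented unlink with components $U_0,\dots,U_m$ and meridians $x_0,\dots,x_m$. Each relation has the form $x_k=wx_lw^{-1}$. Attach a band for it from $U_k$ to $U_l$, compatibly with the orientations, along an arc that represents $w$.

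Abstractly, the bands for \eqref{eq:tree} join the $m+1$ disks bounded by $U$ into one disk. The bands for \eqref{eq:loop} have both feet on $U_0$, and we place these feet in $g$ interleaved pairs. The result is a knot $K_0$ bounding a smooth ribbon surface of genus $g$. Its group has one generator for each disk and the given relation for each band, so it is $\Gamma$.

A \emph{band twist} inserts a full twist into one band, or into two parallel bands together, inside a ball disjoint from $U$. This changes neither the abstract surface nor the homotopy classes of the cores of the bands in $S^3\setminus U$. So every knot obtained from $K_0$ by band twists bounds a ribbon surface of genus $g$ with group $\Gamma$.

\subsection{Enlarging the Alexander module}
For $x\in\F_5$, let $\phi_x(z)=2z-x$ be the affine map of $\F_5$ with slope $2$ and fixed point $x$. A \emph{coloring} of an oriented diagram labels its arcs by elements $x\in\F_5$ such that the $\phi_x$ satisfy the Wirtinger relations. So a strand that passes under an arc with color $y$ changes its color by $\phi_y^{\pm1}$. The sign depends only on the side from which it approaches that arc.

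Colorings form an $\F_5$--vector space. For a link, they correspond to the homomorphisms from the link group to the affine group that send meridians to maps of slope $2$. For a knot $K$, the dimension of this space is
\begin{equation}\label{eq:colorings}
1+\dim\Hom_\Lambda\bigl(H_1(S^3\setminus K;\Lambda),\,\Lambda/(5,t-2)\bigr)\leq1+2\gZ(K),
\end{equation}
where the inequality follows from Theorem~\ref{thm:FL}(iii).

Isotope $K_0$ so that its diagram meets a rectangular box in one horizontal arc of $U$ and one flat horizontal segment of each band, all bands showing the same side. We record the colors on a vertical line through the box as a \emph{state} $(x,c,y)\in\F_5^n\times\F_5^n\times\F_5$. Here $x_j$ and $x_j+c_j$ are the colors of the upper and lower edge of the $j$--th band, and $y$ is the color of the arc. A braid of the bands and the arc determines a linear isomorphism from the states on its left to the states on its right.

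\begin{lemma}\label{lem:box}
For every $n\times n$ matrix $Q$ over $\F_5$, isotopies and band twists in the box produce a braid that acts by $(x,c,y)\mapsto(x+Qc,c,y)$. A full twist in the $j$--th band realizes a non-zero multiple of the matrix unit $E_{jj}$.
\end{lemma}

\begin{proof}
Concatenating braids adds their matrices, so it is enough to realize a spanning set.

The edges of a band have opposite orientations. So a loop around the $j$--th band is sent to the translation by $\kappa c_j$, for a constant $\kappa\in\F_5^\times$ that does not depend on $j$. A full twist on a set $S$ of adjacent bands conjugates the meridians of their edges by the loop around all of them. Hence it shifts their colors by $\pm\kappa\sum_{j\in S}c_j$. That is, it realizes $\pm\kappa vv^\top$, where $v=\sum_{j\in S}e_j$ is a sum of standard basis vectors. For $S=\{j\}$, this is $\pm\kappa E_{jj}$.

Let $\beta$ be a braid of the flat bands and the arc that brings the bands $j$ and $k$ next to each other. Let $\ell_i$ be the signed number of times that the $i$--th band passes under the arc in $\beta$, and let $D$ be the diagonal matrix with entries $2^{\ell_i}$. When one band passes under another, the colors of its two edges are shifted by the same amount. So $\beta$ changes $c$ to $Dc$. Bands with $c_i=0$ do not affect what passes under them, so $\beta$ sends $(x,0,0)$ to $(Dx,0,0)$.

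Now insert $\beta$ followed by $\beta^{-1}$, which is an isotopy, and twist the bands $j$ and $k$ together between the two. By linearity, the resulting braid realizes
\[ \pm\kappa D^{-1}vv^\top D=\pm\kappa\bigl(E_{jj}+E_{kk}+2^{\ell}E_{jk}+2^{-\ell}E_{kj}\bigr), \]
where $v=e_j+e_k$ and $\ell=\ell_k-\ell_j$. We can choose $\beta$ with $\ell=0$ and with $\ell=1$. Since $2\neq2^{-1}$ in $\F_5$, these matrices and the $E_{jj}$ span all matrices.
\end{proof}

\begin{lemma}\label{lem:many}
For a suitable $Q$, the knot $K_1$ obtained from $K_0$ by Lemma~\ref{lem:box} has a space of colorings of dimension at least $n$. This remains true if a multiple of five full twists is added to each band at the right end of the box.
\end{lemma}

\begin{proof}
In the diagram of $K_0$, cut both edges of every band inside the box. We get a diagram of $2n$ strings, which has $2n$ more arcs than crossings. So its space of colorings has dimension at least $2n$. Let $\mathcal C$ be the subspace on which the vector $c$ is the same on both sides of the cut. Then $\dim\mathcal C\geq n$. On $\mathcal C$ we have two linear maps to $\F_5^n$. One is $c$. The other, $\delta$, is the value of $x$ on the right of the cut minus its value on the left.

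We claim that $\delta$ vanishes on $\ker c$. If $c=0$, we may cap off the cut ends of the bands, and obtain a coloring of a diagram of $U$. This is a homomorphism from the free group on $x_0,\dots,x_m$ to the affine group that sends each $x_i$ to a map of slope $2$. It sends each $a_i$ to a translation, so it satisfies \eqref{eq:tree} and \eqref{eq:loop}. The relation of a band says precisely that the meridians on the two sides of its cut agree. So $\delta=0$, as claimed.

It follows that $\delta=Qc$ on $\mathcal C$ for some matrix $Q$. With this $Q$, every element of $\mathcal C$ extends over the box to a coloring of $K_1$. Five full twists in a band realize the zero matrix, which gives the last statement.
\end{proof}

\subsection{Enlarging the signature}

\begin{lemma}\label{lem:signature}
Adding $k$ full twists of a suitable sign to each band of $K_1$ gives a knot of signature at least $2g$, for all large $k$.
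\end{lemma}

\begin{proof}
Remove from each band a short flat segment at the place where the twists will go. What remains bounds an unlink with $m+1$ components. Choose a connected Seifert surface $\Sigma_0$ for it that meets the segments only in their ends; for instance, use Seifert's algorithm and add tubes. The union $\Sigma$ of $\Sigma_0$ and the segments is a Seifert surface for $K_1$. With $d=b_1(\Sigma_0)$, we have $b_1(\Sigma)=d+n$.

The symmetrized Seifert form of $\Sigma_0$ has signature $0$ and nullity $m$. So it is positive definite on a subspace $L\subseteq H_1(\Sigma_0;\R)$ of dimension $(d-m)/2$. Let $\alpha_j$ be the intersection number with the cocore of the $j$--th segment. The common kernel of $\alpha_1,\dots,\alpha_n$ on $H_1(\Sigma;\R)$ is $H_1(\Sigma_0;\R)$. Let $L'$ be a complement of this kernel.

For the right sign, the twists add $2k\sum_j\alpha_j^2$ to the symmetrized Seifert form. For large $k$, the new form is positive definite on $L\oplus L'$. Its signature is then at least
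\[ 2\Bigl(\frac{d-m}{2}+n\Bigr)-(d+n)=n-m=2g.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $K$ be the knot of Lemma~\ref{lem:signature} for a large $k$ divisible by five. It arises from $K_0$ by band twists, so it bounds a ribbon surface of genus $g$ with group $\Gamma$. The signature bound $|\sigma|\leq2\gtop$ (see \cite{Pow}) gives $|\sigma(K)|=2g$ and $\gtop(K)=\gam(K)=g$. By Lemma~\ref{lem:many} and \eqref{eq:colorings},
\[ 2\gZ(K)\geq n-1=2g+m-1. \]
By the maximality of $m$, we have $(m+\frac32)^2>(m+1)(m+2)>4g$. Hence $(m-1)/2>\sqrt g-2$.
\end{proof}

\section{The double branched covering (proof of Proposition~\ref{prop:double})}\label{sec:double}

Here the deck transformation is an involution that acts as $-1$ on both generators and relations. This is the situation of Koch and Venkov \cite{KV}, in which there are no relations of degree two.

\begin{proof}[Proof of Proposition~\ref{prop:double}]
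Let $F$ be a slice surface of genus $g$ with amenable group, and let $X$ be the double covering of $B^4$ branched along $F$. Then $\partial X=\Sigma_2(K)$ and $\chi(X)=1+2g$. Take homology with coefficients in $\F_p$, and write $b=\dim H_1(X)$. By duality, $\dim H_3(X)=\dim H_1(X,\partial X)\leq b$. So $\dim H_2(X)\leq2g+2b$, and
\begin{equation}\label{eq:double}
\dim H_1(\Sigma_2(K))\leq\dim H_2(X,\partial X)+b\leq2g+3b.
\end{equation}
We may thus assume $b>4$.

Let $G$ be the quotient of the group of $F$ by the normal closure of the square of a meridian. It is amenable and contains $G_0=\pi_1(X)$ with index two. Since $p$ is odd, the invariant part of $H_*(X)$ is $H_*(B^4)$. So the deck transformation acts as $-1$ on $H_1(X)$ and on $H_2(X)$, and hence on the quotient $H_2(G_0)$ of $H_2(X)$. For $H'=H_1(X)$ we have $j(-1)=3$. Proposition~\ref{prop:GS} with $y=3/(2b)$ now gives
\[ 0\leq-\frac12+(2g+2b)\frac{27}{8b^3},\qquad\text{that is,}\qquad b\Bigl(b^2-\frac{27}{2}\Bigr)\leq\frac{27}{2}g. \]
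For $b>4$, the left-hand side of the last inequality is at least $(b-4)^3$. So $b\leq(27g/2)^{1/3}+4\leq\frac83g^{1/3}+4$, and the claim follows from \eqref{eq:double}.
\end{proof}

\end{document}
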